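# A short proof of optimal growth for the degenerate parabolic quenching problem, without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Urbano proved existence and optimal growth at the free boundary for $|Du|^\kappa F(D^2u)-u_t=u^{\gamma-1}$ in $\{u>0\}$, with $F$ uniformly elliptic and either convex or concave. We give a short proof that uses only the basic theory of viscosity solutions. It needs no smooth approximation and quotes no regularity theorem. It also shows that the convexity or concavity assumption is unnecessary.

## 1. Introduction

Let $\kappa>0$ and $0<\gamma<1$. Let $\mathcal M^\pm$ be the Pucci operators with constants $0<\lambda\le\Lambda$. Throughout, $F$ satisfies

$$F(0)=0,\qquad \mathcal M^-(X-Y)\le F(X)-F(Y)\le \mathcal M^+(X-Y).\tag{1.1}$$

Write $\mathcal Lu=|Du|^\kappa F(D^2u)-u_t$ and $\Omega_T=\Omega\times(-T,0]$. We study the problem

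$$\mathcal Lu=u^{\gamma-1}\ \text{ in }\{u>0\}\cap\Omega_T,\qquad u=\varphi\ \text{ on }\partial_p\Omega_T.\tag{1.2}$$

The domain $\Omega\subset\mathbb R^n$ is bounded and has an exterior ball at each $x_0\in\partial\Omega$. That is, $\overline{B_{r_0}(y_0)}\cap\overline\Omega=\{x_0\}$ for some $r_0>0$ and $y_0\notin\overline\Omega$.

The scaling exponents are

$$\alpha=\frac{\kappa+2}{\kappa+2-\gamma},\qquad \theta=\alpha(2-\gamma)=2-\kappa(\alpha-1).$$

They satisfy

$$1<\alpha<\theta<2,\qquad (\kappa+1)(\alpha-1)<1.\tag{1.3}$$

For $z_0=(x_0,t_0)$ we use the two-sided and backward cylinders

$$Q_r(z_0)=\overline{B_r(x_0)}\times[t_0-r^\theta,t_0+r^\theta],\qquad Q_r^-(z_0)=B_r(x_0)\times(t_0-r^\theta,t_0].$$

We omit the centre when it is the origin.

**Theorem 1.** *Assume (1.1). Let $\varphi\in C(\partial_p\Omega_T)$ be nonnegative, and put $M=\|\varphi\|_\infty$. Then (1.2) has a viscosity solution $u\in C(\overline{\Omega_T})$ with $0\le u\le M$ and the following property. If $Q_R^-(z_0)\Subset\Omega_T$ and $0<r\le R$, then*

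$$\sup_{Q_r(z_0)\cap\Omega_T}u\le C\,u(z_0)+C\Big[1+\Big(\frac{M}{R^\alpha}\Big)^{\frac{\kappa+2-\gamma}{2-\gamma}}\Big]r^\alpha,\qquad C=C(n,\lambda,\Lambda,\kappa,\gamma).\tag{1.4}$$

Taking $u(z_0)=0$ gives both the backward and the two-sided estimate in the main theorem of Kim and Urbano [KU, Theorem 1.1], with the same dependence on $M$ and $R$.

### Previous results

For $\kappa=0$, optimal growth is due to Araújo and Teixeira [AT] in the elliptic case. The parabolic case with $\kappa=0$ was settled by Kim and Urbano [KU0], after the almost optimal estimate of [ASU]. Dao and Díaz [DD] treated the one-dimensional $p$-Laplacian.

For (1.2), the only previous proof I know is that of [KU], which assumes that $F$ is convex or concave. It has four stages.

1. The absorption, the gradient factor and $F$ are all regularized. The approximations are shown to be smooth using the $C^{1,\sigma}$ theorem of Lee, Lee and Yun [LLY], Wang's Schauder theory [W], and a bootstrap.
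2. Compactness comes from a Bernstein estimate, two estimates in time, and boundary barriers adapted to the singular term.
3. Backward growth comes from an iteration based on the optimal $C^{1,1/(1+\kappa)}$ theorem of Lee, Lian, Yun and Zhang [LLYZ].
4. Forward growth comes from a further barrier.

### What is new

We use none of these regularity theorems. All that we quote is in the User's Guide [CIL] and is stated in Section 2. Two observations make this possible.

* **A change of unknown close to the identity removes the singularity.** If $u=w+\sigma w^{1+\gamma}$ with $\sigma$ small, the singular term drops out of the inequalities for $w$ wherever the gradient is large (Lemma 2). The usual Ishii–Lions argument and the usual barriers then give compactness and existence. The same lemma identifies the equation of blow-up limits.
* **Blow-up limits are nonincreasing in time.** One doubling of variables proves this. One barrier then shows that a limit with a zero vanishes identically (Proposition 7). A single blow-up gives backward and forward growth together.

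Convexity plays no role, so Theorem 1 also covers Isaacs operators.

Several ideas are borrowed. The truncation of the absorption and the rescaling to a small absorption coefficient are as in [KU]. Power-type changes of unknown appear in [AT, ASU, DD, KU]. Lemma 3 uses the method of Ishii and Lions [IL]. Step 1 of Proposition 7 rests on the observation of [LLYZ] that a large time derivative forces a large Hessian, which gives a favourable term in Bernstein's method. We exploit this by doubling variables, in the spirit of Barles's weak Bernstein method [B]. The barrier in Step 2 is modelled on the Barenblatt solution.

## 2. Standard tools

Constants may always depend on $n,\lambda,\Lambda,\kappa,\gamma$. We write $\|X\|$ for the operator norm. For $D=U\times(s,s')$ we set $\partial_pD=(\overline U\times\{s\})\cup(\partial U\times[s,s'))$.

**Jets.** A *superjet* of $v$ at $z$ is a triple $(\tau,q,X)=(\xi_t,D\xi,D^2\xi)(z)$, where $\xi\in C^{2,1}$ touches $v$ from above at $z$. *Subjets* are defined by touching from below. The inequality $\mathcal Lv\ge f$ is tested on superjets, and $\mathcal Lv\le f$ on subjets. We use three routine facts.

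* Jet inequalities extend by continuity to limiting jets.
* If $v_j\to v$ locally uniformly, every jet of $v$ at $z$ is a limit of jets of the same kind of $v_j$ at points $z_j\to z$.
* Jet inequalities remain valid when the contact at $(x_0,t_0)$ holds only for $t\le t_0$. To see this, make the contact strict, add $\pm\eta/(t_0-t)$ to the test function, and let $\eta\downarrow0$. The extra time derivative has the favourable sign.

The last fact covers first contact points and the terminal time of $\Omega_T$.

**Comparison and Perron's method** [CIL, Sections 4 and 8]. Let $g$ be bounded and Lipschitz, and let $D$ be a bounded cylinder. A subsolution and a supersolution of $\mathcal Lv=g(v)$ that are ordered on $\partial_pD$ are ordered in $D$. (The substitution $v=e^{Ct}\tilde v$ makes the equation proper, and the equation does not depend on $x$.)

Consequently, bounded continuous data on $\partial_pD$ are attained by a continuous solution, provided barriers exist. This means that for each $z_0\in\partial_pD$ and $\eta>0$ there are a continuous subsolution below the data and a continuous supersolution above the data, both within $\eta$ of the data at $z_0$.

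**The theorem of sums** [CIL, Theorems 3.2 and 8.3]. Let $u_1,u_2$ be continuous. Suppose that one of the functions

$$\text{(a)}\ \ u_1(x,t)-u_2(y,s)-\psi(x-y),\qquad \text{(b)}\ \ u_1(x,t)-u_2(y,t)-\psi(x-y)$$

has an interior local maximum, near which $\psi$ is $C^2$. In case (b), assume also that the time components of nearby superjets of $u_1$ and of $-u_2$ are bounded above when their other components are bounded.

Let $q=D\psi$ and $Z=D^2\psi$ at the maximum, and let $B>0$ satisfy $B\ge\|Z\|$. Then, at the respective points, $u_1$ has a limiting superjet $(\tau,q,X)$ and $u_2$ has a limiting subjet $(\tau,q,Y)$. In case (a), $\tau=0$. Moreover, for all $e,e'\in\mathbb R^n$,

$$\|X\|,\|Y\|\le6B,\qquad \langle Xe,e\rangle-\langle Ye',e'\rangle\le\Big\langle\Big(Z+\frac{Z^2}{2B}\Big)(e-e'),\,e-e'\Big\rangle.\tag{2.1}$$

This is the cited statement with parameter $1/(4B)$. In case (a) one keeps only the spatial blocks of the matrices.

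We need two consequences of (2.1):

$$F(Y)-F(X)\ge2\lambda\mu\quad\text{if $Z$ has an eigenvalue }-\mu<0,\tag{2.2}$$

$$F(Y)-F(X)\ge c\,F(X)^2/B\quad\text{if }F(X)>0.\tag{2.3}$$

Taking $e'=e$ gives $X\le Y$. Hence $F(Y)-F(X)\ge\lambda\langle(Y-X)e,e\rangle$ for every unit vector $e$. For (2.2), take $Ze=-\mu e$ and $e'=-e$, and use $\mu\le B$.

For (2.3), let $\mu\ge F(X)/(n\Lambda)$ be the largest eigenvalue of $X$, with unit eigenvector $e$. Apply (2.1) to the pair $(1+a)e$, $e$, where $a=\mu/(2B)$. This gives

$$\langle(Y-X)e,e\rangle\ge2a\mu-2Ba^2=\frac{\mu^2}{2B}.$$

## 3. Removing the singular term

For a cylinder $D$, let $\mathcal S_\delta(D)$ be the set of positive $v\in C(D)$ that satisfy

$$0\le\mathcal Lv\le\delta v^{\gamma-1}$$

in the interior of $D$, for some $F$ obeying (1.1). Condition (1.1) is preserved by $F\mapsto F(a\,\cdot)/a$ for $a>0$. Therefore, for $\ell,K>0$,

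$$v\in\mathcal S_\delta\quad\Longrightarrow\quad\frac{v(x_0+\ell x,\ t_0+K^{-\kappa}\ell^\theta t)}{K\ell^\alpha}\in\mathcal S_{\delta K^{-(\kappa+2-\gamma)}}.\tag{3.1}$$

**Lemma 2.** *Let $v\in\mathcal S_\delta(D)$ with $v\le M$, and let $0<\sigma\le1$. Define $w\in(0,v]$ by*

$$v=\Gamma(w):=w+\sigma w^{1+\gamma}.$$

*Then the superjets $(\tau,q,X)$ and the subjets $(\tau,q,Y)$ of $w$ satisfy, respectively,*

$$\tau\le|q|^\kappa\Big(F(X)+C\sigma\|X\|+C\sigma\frac{|q|^2}{w}\Big),\tag{3.2}$$

$$\tau\ge|q|^\kappa\big(F(Y)-C\sigma\|Y\|\big)-\big(\delta-\lambda\gamma\sigma|q|^{\kappa+2}\big)_+\,w^{\gamma-1}.\tag{3.3}$$

*Here $C=C(M)$ does not depend on $\sigma$ or $\delta$.*

*Proof.* Put $a=\Gamma'(w)$. Then

$$1\le a\le1+C\sigma,\qquad \gamma\sigma w^{\gamma-1}\le\Gamma''(w)\le C\sigma/w.$$

A jet $(\tau,q,X)$ of $w$ gives the jet $(a\tau,\ aq,\ aX+\Gamma''(w)\,q\otimes q)$ of $v$. By (1.1), superjets and subjets therefore satisfy, respectively,

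$$a\tau\le a^\kappa|q|^\kappa\big(F(aX)+\Lambda\Gamma''|q|^2\big),\qquad a\tau\ge a^\kappa|q|^\kappa\big(F(aY)+\lambda\Gamma''|q|^2\big)-\delta v^{\gamma-1}.$$

Divide by $a$, and use $v^{\gamma-1}\le w^{\gamma-1}$ and $|a^{\kappa-1}F(aX)-F(X)|\le C\sigma\|X\|$. ∎

**Lemma 3.** *Let $0<\beta<1$, and let $v\in\mathcal S_1(Q_3)$ with $v\le M$. Then*

$$|v(x,t)-v(y,t)|\le C(\beta,M)\,|x-y|^\beta\qquad\text{for }(x,t),(y,t)\in Q_1.$$

*Proof.* Fix a smooth $\chi:\mathbb R^{n+1}\to[0,1]$ with $\chi=0$ on $Q_1$ and $\chi=1$ outside the interior of $Q_2$. Let $w$ be as in Lemma 2. Since $\Gamma$ is Lipschitz on $[0,M]$, it suffices to find $\sigma$ and $A$, depending only on $\beta$ and $M$, such that

$$w(x,t)-w(y,t)-A|x-y|^\beta-M\chi(y,t)\le0\qquad\text{for }(x,t),(y,t)\in Q_3.$$

Let $A\ge M+1/\beta$, and suppose that the maximum is positive. At a maximum point, $(y,t)\in Q_2$, and $d=|x-y|$ satisfies $0<Ad^\beta<w(x,t)\le M$. Thus $0<d<1$ and the maximum is interior.

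Apply the theorem of sums (b) with $u_1=w$, $u_2=w+M\chi$, $\psi=A|\cdot|^\beta$ and $B=Ad^{\beta-2}$. Its hypothesis on time components follows from Lemma 2. We have

$$B\ge A,\qquad |q|=\beta Ad^{\beta-1}\ge\beta A\ge1,\qquad |q|^2/w(x,t)\le B.$$

So (3.2) gives

$$\tau\le|q|^\kappa\big(F(X)+C\sigma B\big).$$

At $(y,t)$, the function $w$ has the limiting subjet $(\tau-M\chi_t,\ q',\ Y-MD^2\chi)$, where $q'=q-MD\chi$. Note that $|q'|=(1+O(1/A))|q|$. If $A$ is large in terms of $\sigma$, the last term of (3.3) vanishes for this jet. Hence

$$\tau\ge|q|^\kappa\big(F(Y)-C(\sigma+1/A)B\big).$$

The matrix $Z$ has the eigenvalue $-\beta(1-\beta)B$. By (2.2) and the last two inequalities,

$$2\lambda\beta(1-\beta)\le C(\sigma+1/A),$$

with $C=C(\beta,M)$. This is false if we choose first $\sigma$ small and then $A$ large. ∎

## 4. Compactness and existence

Let $D=U\times(s,s')$ be bounded. Let $z_0=(x_0,t_0)\in\partial_pD$, and assume that either $t_0=s$ or $U$ has an exterior ball at $x_0$. Put $\mathcal N(X)=\mathcal M^+(X)+\frac\lambda2\|X\|$.

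**Lemma 4.** *For every $N\ge1$ there are a smooth function $b\ge0$ on $\overline D$ and a number $h>0$ such that:*

1. *$b(z_0)=0$, and $b(z)\ge N$ when $|z-z_0|\ge1/N$;*
2. *$b_t-|Db|^\kappa\mathcal N(D^2b)>N$;*
3. *at each point with $t\le t_0+h$, either $|Db|\ge N$ or $b\le1/N$.*

*Proof.* If $t_0=s$, take

$$b=K|x-x_0|^2+K'(t-t_0),\qquad K=4N^3.$$

Properties 1 and 2 hold for large $K'$. Where $|Db|<N$, we have $K|x-x_0|^2=|Db|^2/(4K)\le1/(2N)$. So property 3 holds with $h=1/(2NK')$.

Otherwise, let $B_{r_0}(y_0)$ be the exterior ball, and put $f=r_0^{-k}-|x-y_0|^{-k}$. Then $f(x_0)=0$, $f>0$ on $\overline U\setminus\{x_0\}$, and $Df\ne0$ on $\overline U$. For large $k$,

$$\mathcal N(D^2f)=k|x-y_0|^{-k-2}\big((n-1)\Lambda-\tfrac\lambda2(k+1)\big)<0\quad\text{on }\overline U.$$

Take $b=Kf+4N^3(t-t_0)^2$. For large $K$, properties 1 and 2 hold and $|Db|\ge N$ everywhere. ∎

**Lemma 5.** *Given $M,r>0$ and $\eta\in(0,1)$, there is $r'>0$ with the following property. Let $v\in\mathcal S_1(D)$ be continuous up to $\partial_pD$, with $v\le M$. If $|v-v(z_0)|\le\eta$ on $\partial_pD\cap\{|z-z_0|\le r\}$, then $|v-v(z_0)|\le8\eta$ on $D\cap\{|z-z_0|\le r'\}$.*

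*Proof.* Fix $\sigma$ in Lemma 2 so that $C\sigma\le\lambda/2$ and $\Gamma'\le2$ on $[0,M]$. Take $b$ and $h$ from Lemma 4, with $N$ so large that

$$N\ge\max\{M,\,1/r,\,1/\eta\},\qquad \lambda\gamma\sigma N^{\kappa+2}\ge1.$$

On $\partial_pD$ we have $v<v(z_0)+2\eta+b$. A first contact point in $D$ would give $\mathcal Lb\ge0$, contrary to property 2. So this inequality holds throughout $D$.

For the lower bound, suppose first that $w(z_0)>4\eta$. Since $|w-w(z_0)|\le|v-v(z_0)|$, we have $w>w(z_0)-2\eta-b$ on $\partial_pD$. At a first contact point with $t\le t_0+h$, (3.3) would give

$$b_t-|Db|^\kappa\mathcal N(D^2b)\le\big(1-\lambda\gamma\sigma|Db|^{\kappa+2}\big)_+\,w^{\gamma-1}.$$

If $|Db|\ge N$, the right side is zero. Otherwise $b\le\eta$ by property 3, so $w\ge\eta$ and the right side is at most $\eta^{\gamma-1}\le N$. Both cases contradict property 2.

Thus, where $b\le\eta$ and $t\le t_0+h$, we have

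$$v\le v(z_0)+3\eta,\qquad w\ge w(z_0)-4\eta.$$

The second inequality is trivially true also when $w(z_0)\le4\eta$. Since $\Gamma'\le2$, the lemma follows. ∎

**Corollary 6.** *A uniformly bounded family in $\mathcal S_1(D)$ is locally equicontinuous in the interior of $D$.*

*Proof.* Lemma 3 and (3.1) give equicontinuity in $x$. For equicontinuity in $t$, apply Lemma 5 in $B_\rho(x_0)\times(t_0,t_0+\rho)$ at the point $(x_0,t_0)$, with $r<\rho$. Its hypothesis then involves only the slice $t=t_0$, and holds for small $r$. By translation invariance, $r'$ is uniform for $(x_0,t_0)$ in a compact set. ∎

**Proof of Theorem 1: existence.** Let $E=\Omega\times(-T,T)$. Extend the lateral data by $\varphi(x,t)=\varphi(x,0)$ for $t>0$.

For $0<\epsilon<1$, choose a bounded Lipschitz function $g_\epsilon$ with $g_\epsilon(s)=0$ for $s\le\epsilon$, with $g_\epsilon(s)=s^{\gamma-1}$ for $s\ge2\epsilon$, and with $0\le g_\epsilon(s)\le s^{\gamma-1}$ in between. Consider

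$$\mathcal Lu_\epsilon=g_\epsilon(u_\epsilon)\ \text{ in }E,\qquad u_\epsilon=\varphi+\epsilon\ \text{ on }\partial_pE.$$

For large $N\ge\sup g_\epsilon$, the functions $\varphi(z_0)+\epsilon\pm(\eta+b)$ given by Lemma 4 are barriers at $z_0$. So Perron's method yields a continuous solution $u_\epsilon$. Comparison with constants gives $\epsilon\le u_\epsilon\le M+\epsilon$. In particular, $u_\epsilon\in\mathcal S_1(E)$.

By Lemma 5 and Corollary 6, the family $(u_\epsilon)$ is equicontinuous at every point of $\overline\Omega\times[-T,T)$. Along a sequence $\epsilon\to0$, it converges uniformly on compact subsets of this set to a continuous function $u$. Clearly $0\le u\le M$, and $u=\varphi$ on $\partial_pE$.

Near a point where $u>0$, we have $g_\epsilon(u_\epsilon)=u_\epsilon^{\gamma-1}$ for small $\epsilon$ in the sequence. Passing to the limit shows that $u$ solves (1.2). ∎

## 5. A Liouville theorem

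**Proposition 7.** *Let $F$ satisfy (1.1), and let $V\in C(\mathbb R^{n+1})$ satisfy the following conditions.*

* **(H1)** *$0\le V\le R^\alpha$ in $Q_R$ for all $R\ge1$.*
* **(H2)** *For each $\beta\in(0,1)$ there is $C_\beta$ such that $|V(x,t)-V(y,t)|\le C_\beta R^{\alpha-\beta}|x-y|^\beta$ in $Q_R$ for all $R\ge1$.*
* **(H3)** *Every superjet satisfies $\tau\le|q|^\kappa F(X)$. Every subjet at a point $z$ satisfies $\tau\ge|q|^\kappa F(Y)$, provided that $q\ne0$ or $V(z)>0$.*

*Then $V$ is nonincreasing in $t$. If $V(0,0)=0$, then $V\equiv0$.*

The proviso in (H3) is an open condition. So (H3) also applies to limiting jets and at first contact points.

*Proof.* **Step 1: monotonicity in time.** Fix $L>0$. For $R\ge1$ put

$$m(R)=\sup\big\{V(x,t)-V(x,s)-L(t-s):\ (x,s)\in Q_R,\ t\ge s\big\}\ge0.$$

Since $L$ is arbitrary, it suffices to show that $m\equiv0$. In this step, constants may depend on $L$ and $V$, but not on $R$.

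By (H1), for $(x,s)\in Q_R$ and $t\ge s$,

$$V(x,t)\le R^\alpha+(t-s)^{\alpha/\theta}.\tag{5.1}$$

Since $\alpha<\theta$, this gives $m(R)\le CR^\alpha$.

Suppose that $m\not\equiv0$. The function $m$ is nondecreasing and $\alpha<2$. So there are $m_0>0$ and arbitrarily large $R$ with

$$m(R)\ge m_0,\qquad m(3R)\le9m(R).$$

We take such an $R$, as large as needed, and write $m=m(R)$.

*Choice of scales.* By (1.3), we can fix $\nu$ and $\beta$ with

$$\alpha-1<\nu<\frac1{\kappa+1},\qquad \frac{\alpha}{1+\nu}<\beta<1.$$

Put

$$K=R^\nu,\qquad \rho=\frac mK,\qquad \omega=\frac{K^{\kappa+1}}R.$$

Then $\omega\to0$ and $\rho/R\to0$ as $R\to\infty$. If $(y,s)\in Q_{2R}$ and $|x-y|\le\rho$, then $(x,s)\in Q_{3R}$, and (H2) gives

$$|V(x,s)-V(y,s)|\le CR^{\alpha-\beta(1+\nu)}m^\beta\le m/2.\tag{5.2}$$

*Doubling the variables.* Let $k=2+1/\kappa$. With the cutoff $\chi$ from Lemma 3, let $\zeta(y,s)=10m\,\chi(y/R,s/R^\theta)$. Consider

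$$\Phi=V(x,t)-V(y,s)-L(t-s)-10m\Big(\frac{|x-y|}\rho\Big)^k-\zeta(y,s)$$

on the set where $(y,s)\in Q_{2R}$, $|x-y|\le\rho$ and $t\ge s$. By (5.1), $\Phi$ attains its maximum. Taking $x=y$ and $(y,s)\in Q_R$ shows that $\max\Phi\ge m$.

By (5.2),

$$V(x,t)-V(y,s)-L(t-s)\le m(3R)+m/2<10m.$$

So $\Phi<0$ when $|x-y|=\rho$ or $(y,s)\in\partial Q_{2R}$. Also by (5.2), $\Phi\le m/2$ when $t=s$. The maximum is therefore interior.

Apply the theorem of sums (a) with $u_1=V-Lt$, $u_2=V-Ls+\zeta$ and $\psi=10m|\cdot/\rho|^k$. It gives a limiting superjet and a limiting subjet of $V$, namely

$$(L,\ q,\ X)\quad\text{and}\quad(L-\zeta_s,\ q-D\zeta,\ Y-D^2\zeta).$$

By (H3),

$$|q|^\kappa F(X)\ge L.\tag{5.3}$$

In particular $q\ne0$, so $d=|x-y|/\rho$ lies in $(0,1)$. We have $|q|=10kKd^{k-1}\le CK$, and we may take $B=\|Z\|=(k-1)|q|/(\rho d)$.

Set

$$h=\frac m{R|q|}>0.$$

Since $\kappa(k-1)\ge1$, we have $|q|^\kappa\le CK^\kappa d$. Therefore

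$$|q|^\kappa B\le\frac{CK^{\kappa+1}|q|}m=\frac{C\omega}h.\tag{5.4}$$

*The gain.* By (5.3), (5.4) and $\|X\|\le6B$, we have $L\le C\omega/h$. Thus $h\le C\omega$, and $h$ is small. By (2.3), (5.3) and (5.4),

$$|q|^\kappa F(Y)\ge L+\frac{cL^2}{|q|^\kappa B}\ge L+\frac{ch}\omega.\tag{5.5}$$

*The cutoff errors.* We have $m/R=h|q|\le ChK$ and $R^{-\theta}=R^{\kappa(\alpha-1)-2}\le K^\kappa R^{-2}$. Hence

$$|D\zeta|\le Ch|q|,\qquad |\zeta_s|+|q|^\kappa\|D^2\zeta\|\le\frac{CmK^\kappa}{R^2}\le Ch\omega\le Ch.$$

In particular $q-D\zeta\ne0$, so (H3) applies to the subjet. It gives

$$|q|^\kappa F(Y)\le(1-Ch)^{-\kappa}(L+Ch)+Ch\le L+C'h.\tag{5.6}$$

Together, (5.5) and (5.6) give $c\le C'\omega$. This is false for large $R$, so $m\equiv0$.

**Step 2: positivity spreads.** Suppose that $V(x_1,t_1)>0$ at some point. By continuity and Step 1, there are $c_1,r>0$ such that

$$V\ge c_1\quad\text{on }\overline{B_r(x_1)}\times(-\infty,t_1].$$

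We show that $V(0,0)>0$.

Let $\phi(y)=e^{-k|y|^2}-e^{-k}$, where now $k$ is so large that $\mathcal M^-(D^2\phi)>0$ for $\frac12\le|y|\le1$. Choose $a>0$ so small that $|D\phi|^\kappa\mathcal M^-(D^2\phi)+a\,y\cdot D\phi>0$ on this annulus. Then choose $N$ so large that

$$G:=|D\phi|^\kappa\mathcal M^-(D^2\phi)+a\,(y\cdot D\phi+N\phi)>0\quad\text{on }\overline{B_1}.$$

For $t\ge t_*$ define

$$\xi(x,t)=H(t)\,\phi\Big(\frac{x-x_1}{\ell(t)}\Big),\qquad H=c_1\Big(\frac r\ell\Big)^N,\qquad \ell'=aH^\kappa\ell^{-\kappa-1},\qquad \ell(t_*)=r.$$

The function $\ell^{N\kappa+\kappa+2}$ is affine in $t$, with a positive slope independent of $t_*$. So we can choose $t_*<\min\{t_1,0\}$ with $\ell(0)>|x_1|$. Then $\xi(0,0)>0$.

Write $y=(x-x_1)/\ell$. A direct computation gives

$$\mathcal L\xi\ge H^{\kappa+1}\ell^{-\kappa-2}\,G(y)>0\qquad\text{on }\{\xi\ge0\}=\{|y|\le1\}.$$

At time $t_*$ we have $\xi<V$ everywhere, because $\xi<c_1$ on $\overline{B_r(x_1)}$ and $\xi<0$ outside this ball.

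Suppose that $V(0,0)=0$. Then the set $\{V\le\xi,\ t_*\le t\le0\}$ is nonempty. It lies in $\{\xi\ge0\}$, so it is compact. At an earliest point of this set, $\xi$ touches $V$ from below. There, either $|y|<1$ and $V>0$, or $|y|=1$ and $D\xi\ne0$. In both cases (H3) gives $\mathcal L\xi\le0$, a contradiction. ∎

## 6. The growth estimate

**Lemma 8.** *There is $\eta=\eta(n,\lambda,\Lambda,\kappa,\gamma)\in(0,1)$ such that every $v\in\mathcal S_\eta(Q_1)$ with $v\le\eta$ satisfies*

$$\max_{Q_r}v\le r^\alpha+v(0,0)/\eta\qquad\text{for }0<r\le1.$$

*Proof.* Suppose that the assertion fails for a sequence $\eta_j\to0$, with functions $v_j$ and radii $s_j$. Let $r_j$ be the largest $r\in[s_j,1]$ with $\max_{Q_r}v_j\ge r^\alpha$. Then $r_j^\alpha\le\eta_j$, so $r_j\to0$. By continuity and the maximality of $r_j$,

$$r_j^\alpha=\max_{Q_{r_j}}v_j\ge\max_{Q_{s_j}}v_j>v_j(0,0)/\eta_j.$$

By (3.1), the functions $V_j(x,t)=r_j^{-\alpha}v_j(r_jx,r_j^\theta t)$ belong to $\mathcal S_{\eta_j}(Q_{1/r_j})$, with some operators $F_j$. They satisfy

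$$V_j(0,0)\le\eta_j,\qquad \max_{Q_1}V_j=1,\qquad V_j\le R^\alpha\ \text{ in }Q_R\quad(1\le R\le1/r_j).$$

By Corollary 6 and (1.1), along a subsequence $V_j\to V$ and $F_j\to F$ locally uniformly, and $F$ satisfies (1.1). The limit satisfies (H1), $V(0,0)=0$ and $\max_{Q_1}V=1$.

For large $j$, the function $R^{-\alpha}V_j(Rx,R^\theta t)$ belongs to $\mathcal S_1(Q_3)$ and is bounded by $3^\alpha$. So Lemma 3 gives (H2).

The superjet inequality in (H3) is the limit of the inequalities $|DV_j|^\kappa F_j(D^2V_j)-\partial_tV_j\ge0$.

For subjets, apply Lemma 2 to $V_j$ with $\sigma_j=\sqrt{\eta_j}$. The resulting functions $w_j$ also converge to $V$ locally uniformly. So a subjet $(\tau,q,Y)$ of $V$ at $z$ is a limit of subjets $(\tau_j,q_j,Y_j)$ of $w_j$ at points $z_j\to z$. The last term of (3.3) is

$$\big(\eta_j-\lambda\gamma\sqrt{\eta_j}\,|q_j|^{\kappa+2}\big)_+\,w_j(z_j)^{\gamma-1}.$$

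If $q\ne0$, it vanishes for large $j$. If $V(z)>0$, it tends to zero. In both cases (3.3) gives $\tau\ge|q|^\kappa F(Y)$. Thus (H3) holds.

Proposition 7 now gives $V\equiv0$, which contradicts $\max_{Q_1}V=1$. ∎

**Proof of Theorem 1: growth.** Let $Q_R^-(z_0)\Subset\Omega_T$. Then $R^\theta<T$, so $Q_R(z_0)\subset E$. With $\eta$ from Lemma 8, put

$$K=\frac1\eta\Big(1+\frac{M+\epsilon}{R^\alpha}\Big),\qquad v(x,t)=\frac{u_\epsilon(x_0+Rx,\ t_0+K^{-\kappa}R^\theta t)}{KR^\alpha}.$$

Then $v\le\eta$. Since $K^{-(\kappa+2-\gamma)}\le\eta$, (3.1) gives $v\in\mathcal S_\eta(Q_1)$.

Let $0<r\le R$ and $s=K^{\kappa/\theta}r/R$. In the new variables, $Q_r(z_0)$ becomes a subset of $Q_s$. Hence

$$\max_{Q_r(z_0)}u_\epsilon\le\frac{u_\epsilon(z_0)}\eta+KR^\alpha s^\alpha=\frac{u_\epsilon(z_0)}\eta+K^{1+\kappa\alpha/\theta}\,r^\alpha.$$

For $s\le1$ this follows from Lemma 8. For $s>1$ it follows from $u_\epsilon\le KR^\alpha$. Finally,

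$$1+\frac{\kappa\alpha}\theta=\frac{\kappa+2-\gamma}{2-\gamma}.$$

Letting $\epsilon\to0$ along the sequence of Section 4 proves (1.4). ∎

## 7. Optimality of the exponent

For completeness we include the matching lower bound [KU, Theorem 1.2]. The argument is that of [KU].

**Proposition 9.** *Let $u\in C(\Omega_T)$ be nonnegative, with $\mathcal Lu\ge u^{\gamma-1}$ in $\{u>0\}$. If $z_0\in\overline{\{u>0\}}\cap\Omega_T$ and $Q_r^-(z_0)\Subset\Omega_T$, then*

$$S:=\sup_{Q_r^-(z_0)}u\ge c_0r^\alpha,\qquad c_0=c_0(n,\Lambda,\kappa,\gamma)>0.$$

*Proof.* By continuity we may assume that $u(z_0)>0$. The function

$$u-S\Big(\frac{|x-x_0|^2}{r^2}+\frac{t_0-t}{r^\theta}\Big)$$

is positive at $z_0$ and nonpositive on the parabolic boundary of $Q_r^-(z_0)$. At its maximum point $u>0$, so

$$S^{\gamma-1}\le u^{\gamma-1}\le2^{\kappa+1}n\Lambda\,S^{\kappa+1}r^{-\kappa-2}+Sr^{-\theta}.$$

Therefore

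$$1\le2^{\kappa+1}n\Lambda\,(S/r^\alpha)^{\kappa+2-\gamma}+(S/r^\alpha)^{2-\gamma},$$

which bounds $S/r^\alpha$ from below. ∎
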